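\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\def\mue{\mu_{\rm eff}}
\def\epse{\varepsilon_{\rm eff}}
\def\epsm{\varepsilon_{\rm m}}
\def\epsd{\varepsilon_{\rm d}}
\def\eps{\varepsilon}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}
\def\ve{{\bf e}}
\def\vb{{\bf b}}
\def\vd{{\bf d}}
\def\vG{{\bf G}}
\def\vq{{\bf q}}
\def\vz{\hat{\bf z}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{Minimal Losses in Left-handed Materials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how small the losses of a periodic left-handed structure can
be. Let the metal have skin depth $\delta$, let the insulator have
permittivity $\eps_1$ and loss tangent $D$, and let the period satisfy
$\delta\ll a\ll\lambda$. For any geometry, a left-handed wave with
$|\re n|\le1.5\sqrt{\eps_1}$ obeys
$\im n\ge\sqrt{\eps_1}\,(\pi^2\delta^2/a^2+D/2)$ to leading order. The
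bound is attained within a factor 2.6, and within a factor 30 by an explicit
medium with negative {\sl effective} permittivity and permeability.
Structures of thick metal cannot go below order $\delta/a$.

\medskip
\noindent PACS numbers: 41.20.Jb, 42.25.Bs, 42.70.Qs
\end{abstract}

\maketitle

A left-handed (LH) material carries waves whose phase moves against the flow
of energy. This happens when its {\sl effective} permittivity $\epse$ and
permeability $\mue$ are both negative \cite{Veselago}. Split rings
\cite{Pendry}, combined with wires, gave the first such samples
\cite{Smith}, but their transmission was poor. Marko\v{s}, Rousochatzakis
and Soukoulis \cite{MRS} simulated one lattice of rings and wires and found
the refraction index $n=-1.31+0.005i$. They observed that a large metallic
permittivity improves the transmission, and they attributed the measured
losses to the dielectric board.

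Later work reduced the losses by reshaping the resonators \cite{Zhou} and
compared different conductors \cite{Tassin}. Cummer {\sl et al.}
\cite{Cummer} estimated a loss limit for planar loops. It comes from the
surface resistance and is proportional to $\delta/a$, the ratio of the skin
depth to the period. Causality relates losses to dispersion
\cite{causality}, but sets no floor at a single frequency \cite{tutorial}.
Two bounds that hold for arbitrary shapes are closest to our subject.
Tsukerman \cite{Tsukerman} bounded the cell size needed for backward waves,
and noted that his bound is not restrictive for good conductors. Arbabi
{\sl et al.} \cite{Arbabi} bounded the attenuation of a uniform waveguide in
terms of its mode size. Negative $\epse$ and $\mue$ have also been derived
rigorously for particular geometries \cite{rigorous}.

These works leave open the question behind Ref.~\cite{MRS}: what is the
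smallest $\im n$ that a given metal and a given board allow? We answer it up
to a numerical factor. First we prove a lower bound for all periodic
structures (I). For thick metal we strengthen it to order $\delta/a$ (II).
We then construct a medium with negative $\epse$ and $\mue$ whose metallic
loss is of order $(\delta/a)^2$ (III). The optimal loss thus falls as the
inverse of the conductivity, while the surface resistance falls only as its
inverse square root.

\medskip

We consider a nonmagnetic periodic structure whose shortest nonzero
reciprocal lattice vector has length $2\pi/a$. For a rectangular cell, $a$
is the longest edge. The time dependence is $e^{-i\omega t}$, and
$k_0=\omega/c=2\pi/\lambda$. A Bloch wave along any direction $z$ has
${\bf E}=\ve\,e^{ik_0nz}$ and $c{\bf B}=\vb\,e^{ik_0nz}$, with periodic
$\ve$ and $\vb$. With $\nabla_n=\nabla+ik_0n\vz$ and $\vd=\eps\ve$,
\be\label{maxwell}
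\nabla_n\times\ve=ik_0\vb,\qquad \nabla_n\times\vb=-ik_0\vd .
\ee
We write $n=n'+in''$ and call the wave LH if $n'<0<n''$. No effective medium
description is assumed.

The cell contains a metal and any number of insulators. The insulators
satisfy
\be\label{ins}
\re\eps\ge\eps_1,\quad \im\eps\ge D\,\re\eps,\quad |\eps|^2\le\eps_2\,\re\eps,
\ee
where $\eps_2\ge\eps_1>0$ and $D\ge0$. If air is present, we take $\eps_1=1$
and $D=0$. The metal satisfies $\re\epsm\le\eps_1\le\im\epsm$. We define
$\zeta$ and $\delta$ by
\be
\zeta=\im\epsm/|\epsm|^2=(k_0\delta)^2/2 .
\ee
For an Ohmic metal, $\epsm=i\sigma/\omega\eps_0$, this $\delta$ is the usual
skin depth.

\smallskip

(I) {\sl For an LH wave put
\[
R=\frac{\lambda}{a}-|n'|-n'',\qquad
M=\max\Big(1,\frac{2|n'|}{3\sqrt{\eps_1}}\Big).
\]
If $R\ge M\sqrt{12\eps_2}$ and $Mn''\le\sqrt{\eps_1}/10$, then
\be\label{bound}
n''\Big(1+\frac{M^2n''^2}{\eps_1}\Big)\ge
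\sqrt{\eps_1}\;\frac{\zeta R^2+D}{M+1/M+M\eta},
\ee
where $\eta=\frac94\,(\eps_2/R^2+R^2/|\epsm|)$.}

\smallskip

Equation (\ref{bound}) involves no expansion. For
$\eps_2\ll(\lambda/a)^2\ll|\epsm|$, small $D$, and
$|n'|\le\frac32\sqrt{\eps_1}$, it reduces to
\be\label{floor}
n''\ge\sqrt{\eps_1}\,\Big(\pi^2\frac{\delta^2}{a^2}+\frac D2\Big)\,[1-o(1)] .
\ee

The proof separates the mean field from the higher harmonics, as in
Ref.~\cite{Tsukerman}. It uses both the real and the reactive power balance,
as is done in bounds on scattering \cite{power}. Dividing all permittivities
by $\eps_1$ and multiplying $k_0$ by $\sqrt{\eps_1}$ preserves the
statement, so we set $\eps_1=1$.

Let $\langle\cdot\rangle$ be the cell average and
$\|\ve\|^2=\langle|\ve|^2\rangle$. We multiply the second of
Eqs.~(\ref{maxwell}) by $\ve^*$, integrate by parts, and use the first. This
gives
\be\label{balance}
\langle\ve^*\!\cdot\vd\rangle=\|\vb\|^2+2in''F,\qquad
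F=\langle(\ve^*\times\vb)_z\rangle .
\ee
Take $u$ with $-M\le u\le1.2/M$, and put $c_u=(1-u^2n''^2)^{1/2}\ge0.99$.
The real part of Eq.~(\ref{balance}) multiplied by $u-ic_u/n''$ is
\begin{multline}\label{rot}
\big\langle(u\,\re\eps+c_u\,\im\eps/n'')|\ve|^2\big\rangle\\
=u\|\vb\|^2+2\,\re[(c_u+iun'')F].
\end{multline}

We split $\ve=\ve_0+\ve_1$ and $\vb=\vb_0+\vb_1$ into the mean and the rest.
Equation (\ref{maxwell}) gives $\vb_0=n\vz\times\ve_0$. The means therefore
contribute
\[
[u(n'^2-n''^2)-2c_u|n'|]\,|\vz\times\ve_0|^2\le|\ve_0|^2/M
\]
to the right side of Eq.~(\ref{rot}). For $u\ge0$ the inequality holds
because $un'^2\le1.8|n'|$, and for $u<0$ because $Mn''^2\le1/M$. This is the
only place where $n'<0$ is used. Since $|c_u+iun''|=1$, the higher harmonics
contribute at most
\[
u\|\vb_1\|^2+2\|\ve_1\|\|\vb_1\|\le\|\ve_1\|^2/M+(M+u)\|\vb_1\|^2 .
\]

Next we bound $\vb_1$. For a reciprocal lattice vector $\vG\ne0$, put
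$\vq=\vG+k_0n\vz$ and ${\bf s}=\re\vq$. The Fourier coefficients obey
$\vq\times\vb_\vG=-k_0\vd_\vG$ and $\vq\cdot\vb_\vG=0$. By the triangle
inequality,
\begin{align*}
|{\bf s}||\vb_\vG|&=(|{\bf s}\times\vb_\vG|^2+|{\bf s}\cdot\vb_\vG|^2)^{1/2}\\
&\le k_0|\vd_\vG|+k_0n''|\vb_\vG| .
\end{align*}
Hence
\be\label{fourier}
|\vb_\vG|\le\frac{k_0|\vd_\vG|}{|\vG|-k_0(|n'|+n'')},\qquad
\|\vb_1\|\le\frac{\|\vd\|}{R}.
\ee

Let $\nu=n''(1+M^2n''^2)$. As $Mn''\le0.1$, we have $c_u/n''\ge1/\nu$.
Collecting the estimates, we obtain
$\langle W(\eps)|\ve|^2\rangle\le0$, where
\be\label{W}
W(\eps)=u\,\re\eps+\frac{\im\eps}{\nu}-\frac1M-(M+u)\frac{|\eps|^2}{R^2}.
\ee
So $W\le0$ in at least one constituent. We now choose
\[
u=\max\Big(-M,\ \frac{1+\eta_1}{M}-\frac D\nu\Big),\qquad
\eta_1=\frac{9M^2\eps_2}{4R^2}<\frac15 .
\]
In every insulator, Eq.~(\ref{ins}) gives
\be\label{Wins}
W/\re\eps\ge\eta_1/M-2.2M\eps_2/R^2>0 .
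\ee
It follows that $W(\epsm)\le0$. This excludes $u=-M$, for which
$W(\epsm)\ge1/\nu-2M>0$. Multiplying $W(\epsm)\le0$ by $R^2/|\epsm|^2$, we
find
\[
\zeta R^2/\nu\le M+u+2.2MR^2/|\epsm| .
\]
Substitution of $u=(1+\eta_1)/M-D/\nu$ proves Eq.~(\ref{bound}).

\medskip

In a thick conductor the current flows only in a surface layer, and the
losses must be higher. Let $\ell=1/(k_0|\epsm|^{1/2})$, which equals
$\delta/\sqrt2$ for an Ohmic metal.

\smallskip

(II) {\sl Assume the conditions of {\rm (I)} with $M=1$. Let the metal be a
periodic union of nonoverlapping cubes of side $t$, where $4\ell\le t\le a$.
Then
\be\label{thick}
n''\ge c_0\sqrt{\eps_1}\;\frac{\delta^2}{a^2}\,\frac t\ell
\ee
with an absolute constant $c_0>0$.}

\smallskip

For an Ohmic metal with $t$ a fixed fraction of $a$, this is of order
$\delta/a$. It extends the scaling estimated in Ref.~\cite{Cummer} for
planar loops to all such shapes.

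Again set $\eps_1=1$, and let $C$ denote absolute constants. The conditions
of (I) imply $k_0(|n'|+n'')\le\pi/a$, so $\lambda/2a\le R\le\lambda/a$.
Inside a cube $Q$ we have $\nabla_n^2\ve=-k_0^2\epsm\ve$. Take a cutoff
$\chi$ that vanishes near $\partial Q$, equals one outside the boundary
layer $\Sigma$ of thickness $\ell$, and has $|\nabla\chi|\le2/\ell$. Testing
the equation with $\chi^2\ve^*$ gives
$\|\chi\nabla_n\ve\|_Q\le C\|\ve\|_Q/\ell$, where the subscript denotes the
$L^2$ norm on that set. Testing it with $\chi^2\boldsymbol\phi^*$, for any
field $\boldsymbol\phi$, and adding the layer then gives
\[
\Big|\int_Q\boldsymbol\phi^*\!\cdot\ve\Big|\le C\|\ve\|_Q
\Big(\|\boldsymbol\phi\|_\Sigma+\ell\|\nabla\boldsymbol\phi\|_Q
+\frac\ell a\|\boldsymbol\phi\|_Q\Big).
\]
The trace inequality on planes parallel to the faces yields
$\|\boldsymbol\phi\|_\Sigma^2\le
C(\ell/t)(\|\boldsymbol\phi\|_Q^2+t^2\|\nabla\boldsymbol\phi\|_Q^2)$.

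Let $\vd^{\rm m}$ and $\vd^{\rm i}$ be the parts of $\vd$ in the metal and
in the insulators. We sum over the cubes and take the supremum over periodic
$\boldsymbol\phi$ with zero mean and $\|\nabla\boldsymbol\phi\|=1$. Such
fields have $\|\boldsymbol\phi\|\le a/2\pi$, so
\[
\sum_{\vG\ne0}\frac{|\vd^{\rm m}_\vG|^2}{|\vG|^2}\le
Ca^2\frac\ell t\,\|\vd^{\rm m}\|^2 .
\]
The first of Eqs.~(\ref{fourier}) now implies
\[
R^2\|\vb_1\|^2\le1.02\,\|\vd^{\rm i}\|^2+C(\ell/t)\|\vd^{\rm m}\|^2 .
\]
The last term of Eq.~(\ref{W}) thus acquires a factor $1.02$ in the
insulators and $C\ell/t$ in the metal. We take $u=1+\eta_1$. Then $W$ is
still positive in the insulators, since $2.2\times1.02<9/4$. In the metal we
must have
\[
\zeta/\nu\le C\ell/(tR^2)+2.2/|\epsm| .
\]
Finally $1/|\epsm|=k_0^2\ell^2\le4\pi^2\ell/(tR^2)$, and Eq.~(\ref{thick})
follows.

\medskip

We now show that the much smaller loss in Eq.~(\ref{floor}) can be reached.
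We use the metal and one insulator, $\epsd=\eps_1(1+iD)$, and put
\[
\rho=k_0a,\qquad r=\frac1{\rho^2\epsm},\qquad \im r=-\frac{\delta^2}{2a^2}.
\]
For an Ohmic metal, small $|r|$ means $\delta\ll a$.

\smallskip

(III) {\sl Fix $\eps_1>0$ and any $\eps_*<0$, $\mu_*<0$. Let
$n_*=-\sqrt{\eps_*\mu_*}$ and $\varsigma=\rho+|r|+D$. For all sufficiently
small $\varsigma$, there is a cubic lattice of period $a$, made of these two
materials, with a Bloch wave such that $n'=n_*+O(\varsigma)$ and
\be\label{upper}
n''=|n_*|\Big(\kappa_{\rm m}\frac{\delta^2}{a^2}+\kappa_{\rm d}D\Big)
[1+O(\varsigma)].
\ee
Its effective parameters in the limit of fine lamination tend to $\eps_*$
and $\mu_*$ as $\varsigma\to0$. The positive constants $\kappa_{\rm m}$ and
$\kappa_{\rm d}$ are given by Eq.~(\ref{kappa}). For $\eps_*=-\eps_1$ and
$\mu_*=-1$ they are $\kappa_{\rm m}\approx287$ and
$\kappa_{\rm d}\approx6.3$.}

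\smallskip

The design combines three known ideas. Laminated conductors suppress the
skin effect \cite{Clogston}, inclusions of high permittivity are magnetic
\cite{Rytov}, and lengthened wires have a low plasma frequency \cite{loop}.
We first solve the problem with the laminates replaced by their permittivity
tensors, and justify this step afterwards.

Lamination with a volume fraction $f$ of insulator replaces a principal
permittivity $\eps$ by $P_f\eps$ along the sheets, and by $S_f\eps$ across
them:
\[
P_f\eps=(1-f)\eps+f\epsd,\qquad
\frac1{S_f\eps}=\frac{1-f}\eps+\frac f\epsd .
\]
With $\xi=x/a$, one period consists of three layers: L$_+$ for $0<\xi<1/4$,
C for $1/4<\xi<3/4$, and L$_-$ for $3/4<\xi<1$. They depend on two positive
numbers $\alpha$ and $\tau$, to be chosen below.

In layer C the metal is cut by gaps normal to $z$, of fraction
$\alpha\rho^2$. The result is cut by gaps normal to $y$, of fraction $\rho$.
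Thus
\begin{gather*}
\eps_x=P_\rho P_{\alpha\rho^2}\epsm,\qquad
\eps_y=S_\rho P_{\alpha\rho^2}\epsm,\\
\eps_z=P_\rho S_{\alpha\rho^2}\epsm .
\end{gather*}

In layers L$_\pm$ the metal is cut by gaps normal to $z$, of fraction
$\rho$. The result is laminated with an equal volume of insulator, with
normal $(\gamma,\mp\tau\rho,0)$, where $\gamma=(1-\tau^2\rho^2)^{1/2}$. This
produces wires along $(\pm\tau\rho,\gamma,0)$, which zigzag from L$_-$ to
L$_+$. The principal values along the wires, along the normal, and along $z$
are
\begin{gather*}
\eps_\parallel=P_{1/2}P_\rho\epsm,\qquad \eps_\perp=S_{1/2}P_\rho\epsm,\\
\eps_z=P_{1/2}S_\rho\epsm .
\end{gather*}

The following combinations are analytic in $(\rho,r,\epsd)$ near
$(0,0,\eps_1)$. Their values at $\rho=0$ are
\begin{align*}
{\rm C}:&\quad 1/\eps_x=0,\quad \rho^2\eps_y=0,\quad
\rho^2\eps_z=(\alpha/\epsd+r)^{-1};\\
{\rm L}_\pm:&\quad Y\equiv1/(\rho^2\eps_\parallel)=2r,\quad
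\eps_\perp=2\epsd,\quad \rho^2\eps_z=0 .
\end{align*}

We seek $\ve$ and $\vb$ that depend on $\xi$ only, and write $b_y=h$,
$b_z=g$, $e_y=\rho v$, $e_z=\rho w$. Equations (\ref{maxwell}) give
$d_x=nh$, $b_x=-ne_y$, and
\be\label{ode}
\begin{aligned}
\dot w&=i(ne_x-h), & \dot h&=-i\rho^2\eps_zw,\\
\dot v&=ig, & \dot g&=i(\rho d_y-n^2\rho^2v),
\end{aligned}
\ee
where the dot is $d/d\xi$. All four unknowns are continuous at the
interfaces. In C we have $e_x=nh/\eps_x$ and $\rho d_y=\rho^2\eps_yv$. In
L$_\pm$, rotation of the tensor gives
\be\label{const}
e_x=\frac{Ynh\mp mv}{\Delta},\qquad
\rho d_y=\frac{\pm mnh+\eps_\perp v}{\Delta},
\ee
with $\Delta=\tau^2+\gamma^2\eps_\perp Y$ and
$m=\tau\gamma(1-\rho^2\eps_\perp Y)$.

The medium is symmetric under $x\to-x$. Any solution on $0\le\xi\le1/2$ with
$v=w=0$ at both ends therefore extends periodically, with $v,w$ odd and
$h,g$ even. The dispersion relation is ${\cal D}=0$, where ${\cal D}$ is the
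determinant of the map from $(h,g)$ at $\xi=0$ to $(v,w)$ at $\xi=1/2$. The
coefficients of Eqs.~(\ref{ode}) are analytic in $n,\rho,r,\epsd$, also at
$\rho=r=0$. Hence so is ${\cal D}$.

At $\rho=0$ the equations can be solved in closed form. Here $m=\tau$ and
$\Delta=\tau^2+4\epsd r$. Put
\be\label{angles}
\psi=\Big(\frac{\epsd}{8\Delta}\Big)^{1/2},\qquad
\theta=\frac14\Big(\frac\alpha\epsd+r\Big)^{-1/2}.
\ee
In L$_+$, $h$ is a constant $h_0$, and
$\ddot v+16\psi^2v=-\tau nh_0/\Delta$. In C, $v$ is linear, so the condition
$v(1/2)=0$ reads $v+\dot v/4=0$ at $\xi=1/4$. The solution in L$_+$ is
\[
v=\frac{\tau nh_0}{2\epsd}\Big[\cos4\psi\xi-1+
\frac{1-\cos\psi+\psi\sin\psi}{\sin\psi+\psi\cos\psi}\sin4\psi\xi\Big].
\]
Its mean over that layer is $\tau nh_0(\Phi-1)/2\epsd$, where
\[
\Phi(\psi)=\frac{2-2\cos\psi+\psi\sin\psi}{\psi(\sin\psi+\psi\cos\psi)} .
\]
Since $e_x=0$ in C, Eq.~(\ref{const}) gives
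$\langle e_x\rangle=nh_0/\epse$, with
\be\label{epseff}
\frac1\epse=\frac1{4\epsd}\Big[1-\frac{\tau^2}\Delta\Phi(\psi)\Big].
\ee
Integration of $\dot w$ gives
$w(1/4)=\frac i2h_0(n^2/\epse-\frac12)$. In C we have
$\ddot w+16\theta^2w=0$, with initial slope $-ih_0$. Therefore
$w(1/2)=\frac i2h_0\cos\theta\,(n^2/\epse-\mue)$, with
\be\label{mueff}
\mue=\frac12\Big(1+\frac{\tan\theta}\theta\Big).
\ee
Up to a nonzero constant factor,
\[
{\cal D}|_{\rho=0}=\frac{\sin\psi+\psi\cos\psi}{\psi}\,\cos\theta\,
\Big(\frac{n^2}\epse-\mue\Big).
\]

At a root, $h=h_0\cos(2\theta-4\theta\xi)/\cos\theta$ in C, so
$\langle b_y\rangle=\mue h_0$. Thus $\epse$ and $\mue$ are field averages in
the sense of Ref.~\cite{Pendry}: they relate the mean fields to the values
$d_x=nh_0$ and $b_y=h_0$ outside the magnetic layer. They do not depend on
$n$.

We now choose the geometry, setting $r=0$ and $\epsd=\eps_1$. The function
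$\Phi$ is continuous and runs from $1$ to $+\infty$ as $\psi$ runs from $0$
to the first positive zero of $\sin\psi+\psi\cos\psi$. Let $\psi$ be the
smallest positive solution of $\Phi=1+4\eps_1/|\eps_*|$; then $\Phi'\ge0$.
Let $\theta\in(\pi/2,\pi)$ solve $\tan\theta/\theta=2\mu_*-1$. With
$\tau^2=\eps_1/8\psi^2$ and $\alpha=\eps_1/16\theta^2$, we obtain
$\epse=\eps_*$ and $\mue=\mu_*$.

Since $n_*$ is a simple zero of ${\cal D}$, the implicit function theorem
gives an analytic root $n(\rho,r,\epsd)$. This root is real for real
arguments, because Eqs.~(\ref{ode}) then become real in the variables
$h,v,ig,iw$. Integrating the derivatives of $n$ along the imaginary parts of
$r$ and $\epsd$, we find
\be\label{taylor}
n''=[\partial_rn+O(\varsigma)]\,\im r
+[\partial_{\epsd}n+O(\varsigma)]\,\eps_1D .
\ee
The derivatives are taken at $(0,0,\eps_1)$, so they follow from
$n^2=\epse\mue$. Equations (\ref{angles}) give
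\[
\frac{d\theta}\theta=\frac{d\epsd}{2\eps_1}-8\theta^2dr,\qquad
\frac{d\psi}\psi=\frac{d\epsd}{2\eps_1}-16\psi^2dr,
\]
and $d(\tau^2/\Delta)=-32\psi^2dr$. We also have
\[
U\equiv\theta\,\frac{d\mue}{d\theta}
=1+|\mu_*|+\frac{\theta^2}2(1+2|\mu_*|)^2 .
\]
Equation (\ref{taylor}) becomes Eq.~(\ref{upper}), with
\be\label{kappa}
\begin{aligned}
\kappa_{\rm m}&=\frac{2\theta^2U}{|\mu_*|}
+\frac{|\eps_*|}{\eps_1}\psi^2(2\Phi+\psi\Phi'),\\
\kappa_{\rm d}&=\frac U{4|\mu_*|}+\frac{|\eps_*|}{16\eps_1}\psi\Phi'-\frac12 .
\end{aligned}
\ee
Both are positive, since $U>2|\mu_*|$ and $\Phi'\ge0$. For $\eps_*=-\eps_1$
and $\mu_*=-1$ we have $\theta=1.7582$, $U=15.91$, $\psi=1.8429$, $\Phi=5$
and $\psi\Phi'=45.6$. These give the values quoted in (III).

\smallskip

It remains to pass from the tensor field $\eps$ to structures of metal and
insulator. The parameters $\rho$, $r$, $\epsd$ are now fixed. Both
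permittivities lie in a half plane $\re(e^{-i\varphi}\eps)>0$, so the theory
of $H$-convergence applies \cite{Tartar}. We use its lamination theorem in
the following form. Filling one cell with ever finer (repeated) laminates
gives a sequence of periodic two-phase permittivities $\eps_j$ with this
property: if $\ve_j\to\ve$ weakly in $L^2$, while $\nabla\times\ve_j$ and
$\nabla\cdot(\eps_j\ve_j)$ do not depend on $j$, then
$\eps_j\ve_j\to\eps\ve$ weakly.

Let $\Pi$ be the orthogonal projection onto gradients of periodic functions.
By the Lax--Milgram lemma, the electrostatic problem
$\ve+\Pi(\eps-1)\ve={\bf f}$ has a unique solution. We write
$X{\bf f}=(\eps-1)\ve$ and define $X_j$ likewise. The $X_j$ are uniformly
bounded, and the property above gives $X_j\to X$ weakly.

With ${\bf p}=(\eps-1)\ve$, Eqs.~(\ref{maxwell}) are equivalent to
\[
\ve_\vG=\frac{k_0^2-\vq\vq^{T}}{\vq\cdot\vq-k_0^2}\,{\bf p}_\vG ,
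\]
except on the discrete set of $n$ where a denominator vanishes. For small
$\varsigma$ our root avoids this set, whose points are real or have
$|n''|^2\ge(\lambda/a)^2-1$. The multiplier equals $-\Pi+K(n)$, where
$K_\vG=O(1/|\vG|)$. A Bloch wave is therefore a nonzero solution of
${\bf p}=XK{\bf p}$. Write $K=K_1\Lambda$, with
$\Lambda_\vG=(1+a|\vG|)^{-1/2}$. Both factors are compact, and a Bloch wave
exists exactly when
\[
T(n)=1-\Lambda XK_1(n)
\]
is not invertible. By compactness, the corresponding operators $T_j(n)$
converge to $T(n)$ in norm, locally uniformly in $n$.

The limit medium has $\im\eps>0$ everywhere, so Eq.~(\ref{balance}) excludes
real $n$. By the analytic Fredholm theorem, our root is then an isolated
singular point of $T$. Suppose that infinitely many $T_j$ were invertible
throughout a small closed disc around it. Their inverses are uniformly
bounded on the boundary for large $j$, hence at the center by the maximum
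principle. Then $T$ would be invertible at the center, a contradiction. So
the two-phase structures have Bloch indices converging to our root, and a
sufficiently fine one satisfies (III).

\medskip

The medium of (III) exceeds the two terms of Eq.~(\ref{floor}) by factors of
about 29 and 13. A simpler example shows that the constants in
Eq.~(\ref{floor}) are themselves nearly optimal. Take Clogston's stack of
parallel plates \cite{Clogston} with metal fraction $f$, so that
$\eps_\parallel=P_{1-f}\epsm$ and $\eps_\perp=S_{1-f}\epsm$. Tilt its normal
to $(\cos\vartheta,0,-\sin\vartheta)$, where $\sin\vartheta=\tau a/\lambda$.
A plane wave with wave vector $(2\pi/a,0,k_0n)$ and $\vb$ along $y$ is a
Bloch wave along $z$. It obeys
\[
\frac{(\tau+n\cos\vartheta)^2}{\eps_\perp}
+\frac{[(\lambda/a)\cos\vartheta-n\sin\vartheta]^2}{\eps_\parallel}=1 .
\]
This equation is again analytic in $(\rho,r,\epsd)$ and real for real
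arguments. At $\rho=0$ it has the simple root
$n=-\tau+[\epsd(1-4\pi^2r/f)/(1-f)]^{1/2}$. We choose $\tau$ so that
$n'=-\sqrt{\eps_1}+O(\varsigma)$. As in Eq.~(\ref{taylor}),
\[
n''=\Big(\frac{\eps_1}{1-f}\Big)^{1/2}
\Big(\frac{\pi^2\delta^2}{fa^2}+\frac D2\Big)[1+O(\varsigma)] .
\]
The passage to two-phase cells is the same as above. For $f=2/3$, which is
Clogston's optimum, the loss is at most $3\sqrt3/2<2.6$ times the bound.
This wave has zero mean field and is backward only through zone folding. It
tests the sharpness of (I), whereas (III) supplies a medium with negative
$\epse$ and $\mue$.

\medskip

Let us apply (I) to the materials of Ref.~\cite{MRS}. There
$\epsm=(-3+5.88i)\times10^5$, the insulators are air and a board with
$\eps=3.4$, the period is $a=3.67$~mm, and the frequency is 10.5~GHz. For
$n'=-1.31$ we have $\zeta=1.35\times10^{-6}$, $R^2=41.8$ and $\eta=0.18$.
No arrangement of these materials in this cell can therefore have
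$n''<2.5\times10^{-5}$ at that $n'$. The simulated value, $5\times10^{-3}$,
is about 200 times larger. The floor is proportional to
$\im\epsm/|\epsm|^2$, which accounts for the benefit of a large $\im\epsm$.
The permittivity of the board enters only through the small correction
$\eta$, as long as air is present.

The absorption in the board behaves differently. If all the insulating space
has loss tangent at least $D$, no geometry reduces $n''$ below about
$\sqrt{\eps_1}D/2$, however good the metal is. In the medium of (III) with
$\eps_*=-\eps_1$ and $\mu_*=-1$, the board dominates once
$D>45\,\delta^2/a^2$. For copper at the above frequency and period,
$\delta^2/a^2=3\times10^{-8}$. Thus the dominance of the board, seen in
Ref.~\cite{MRS} for one sample, also holds for structures whose metallic
loss is of optimal order, unless the insulator is almost perfect.

These results have limits. They concern the bulk attenuation, and not the
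reflection at the faces of a slab. Statement (III) covers one direction and
one polarization, and we have not estimated how small $\varsigma$ must be.
We also prove no rate for the lamination limit. A rough estimate of the eddy
currents, not used above, suggests sheets no thicker than $\delta^2/a$. For
copper at 10~GHz this is an atomic length. So (III) shows what Maxwell's
equations allow for a local conductor, but it is not a recipe for
fabrication at that frequency.

\medskip

To conclude, for $\delta\ll a\ll\lambda$ and $\re n\approx-\sqrt{\eps_1}$,
the least possible $\im n$ of a periodic structure lies between 1 and 2.6
times $\sqrt{\eps_1}(\pi^2\delta^2/a^2+D/2)$. A medium with negative $\epse$
and $\mue$ comes within a factor 30 of the lower value. The
surface-resistance scaling $\delta/a$ is unavoidable for thick metal, but it
is not a fundamental limit on LH materials.

\end{document}
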